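\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathscr L}
\newcommand{\KK}{\mathscr K}
\newcommand{\J}{\mathcal J}
\newcommand{\m}{\mathfrak m}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ess}{\mu_{\mathrm{ess}}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

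\title{\bf A Weyl law for the short-wave instabilities\\ of viscous planar flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Navier--Stokes equations on $\T^3$, with or without Coriolis force,
linearized at a planar flow with an arbitrary smooth Morse stream function. The
limit of the spectrum as the viscosity $\nu$ vanishes is known to the right of
the essential growth exponent of the Euler operator. We determine the asymptotic
density of eigenvalues along the whole positive real axis, where that theory does
not apply. The number of eigenvalues that accumulate on an interval $I$ is
$\nu^{-1}\int_I\mathfrak n+o(\nu^{-1})$, and $\mathfrak n$ is given explicitly by
the Floquet exponents of Kelvin waves on the closed streamlines. Without rotation,
$\mathfrak n$ is nonzero for an open dense set of flows. It vanishes for the
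square Taylor--Green vortex, although that flow has unstable essential spectrum.
The proof counts eigenvalues by means of a complete family of
pseudo-eigenfunctions, and treats the separatrices by a unique continuation
argument for logarithmic potentials.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Presentation of the problem}

The elliptical, centrifugal and inertial instabilities act on perturbations of
arbitrarily short wavelength. They are detected by an ordinary differential
equation along a streamline, and in an ideal fluid they create essential
spectrum. A viscous fluid in a periodic box has only eigenvalues. This paper
concerns the passage from one description to the other.

On $\T^3=(\R/2\pi\Z)^3$ consider
\begin{equation}\label{NS}
\partial_tv+v\cdot\nabla v+fJv+\nabla p=\nu\Delta v+F_\nu,\qquad \dv v=0,
\end{equation}
where $Jv=e_3\times v$ and $f\in\R$ is the Coriolis coefficient. The base flow is
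\begin{equation}\label{base}
U=(-\partial_2\psi,\partial_1\psi,0),\qquad \psi\in C^\infty(\T^2).
\end{equation}
Throughout, $\psi$ is a Morse function, that is, all its critical points are
nondegenerate. The force is chosen to make $U$ steady; for a steady Euler flow one
can take $F_\nu=-\nu\Delta U$. Put $A=(\partial_jU_i)_{i,j}$ and let $\mathbb P$ be
the Leray projector. The linearized operator on divergence-free fields is
\begin{equation}\label{Lnu}
L_\nu u=\mathbb P\bigl(\nu\Delta u-U\cdot\nabla u-Au-fJu\bigr).
\end{equation}
It is the direct sum of its restrictions $L_{\nu,k}$, $k\in\Z$, to fields of the
form $u(x_1,x_2)e^{ikx_3}$.

A short Kelvin wave with position $x$, wave vector $\xi$ and amplitude
$b\perp\xi$ obeys
\begin{equation}\label{Kelvin}
\begin{gathered}
x'=U(x),\qquad \xi'=-A^\intercal\xi,\qquad b'=B(x,\xi)b,\\
B(x,\xi)=-(A+fJ)+\frac{\xi\xi^\intercal}{|\xi|^2}(2A+fJ).
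\end{gathered}
\end{equation}
The maximal Lyapunov exponent $\ess$ of $b$ is the essential growth exponent of
the linearized Euler group \cite{Vishik}. Shvydkoy and Friedlander \cite{SF} proved
that in the half-plane $\Re\lambda>\ess$ the eigenvalues of $L_\nu$ converge, with
multiplicities, to those of the Euler operator. All short-wave growth rates lie in
the remaining strip $0<\Re\lambda\le\ess$. This leaves the following problem.

\begin{quote}
Which solutions of \eqref{Kelvin} give rise to eigenvalues of $L_\nu$ as
$\nu\to0$, and how many eigenvalues do they produce?
\end{quote}

We solve it for the non-oscillatory instabilities of all the flows \eqref{base}.

\begin{definition}
For $K\subset\C$, let $N_\nu(K)$ and $N_{\nu,k}(K)$ be the numbers of eigenvalues of
$L_\nu$ and $L_{\nu,k}$ in $K$, counted with algebraic multiplicity. For an
interval $I\subset\R$, set $I_y=\{\lambda:\Re\lambda\in I,\ |\Im\lambda|<y\}$.
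\end{definition}

\subsection{Roadmap and main results}

The regular level sets of $\psi$ consist of closed streamlines $\Gamma$. These form
finitely many families, each parametrized by the value $c$ of $\psi$. We write
$\int d\Gamma$ for the sum over the families of $\int dc$. Let $T=T(\Gamma)$ be the
period and $\langle\cdot\rangle_\Gamma$ the time average. Since $U\cdot\nabla\psi=0$,
the vectors
\begin{equation}\label{xi}
\xi=(\rho\,\partial_1\psi,\ \rho\,\partial_2\psi,\ \kappa),\qquad
(\rho,\kappa)\in\R^2\setminus\{0\},
\end{equation}
solve the second equation of \eqref{Kelvin} and are $T$-periodic along $\Gamma$.
They are exactly the wave vectors with $U\cdot\xi=0$. Let $M(\Gamma,\rho,\kappa)$ be
the monodromy of the equation for $b$ on the plane $\xi^\perp$. It is real and has
determinant one (Lemma~\ref{fibre}). Define the growth rate and the damping rate by
\[
\sigma=\frac1T\operatorname{arccosh}\max\Bigl\{1,\frac{\tr M}2\Bigr\},\qquad
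D=\kappa^2+\rho^2\langle|U|^2\rangle_\Gamma .
\]
Thus $\sigma>0$ precisely when $M$ has a real multiplier $e^{\sigma T}>1$. The
functions $\sigma$ and $D$ are continuous, and homogeneous in $(\rho,\kappa)$ of
degrees $0$ and $2$. Set $\sigma_*=\sup\sigma\le\ess$ and, for $\gamma>0$,
\begin{equation}\label{density}
\mathfrak n(\gamma)=\frac1{4\pi}\int d\Gamma\int_0^{2\pi}
\frac{\mathbf 1\{\sigma(\Gamma,\cos\varphi,\sin\varphi)>\gamma\}}
{D(\Gamma,\cos\varphi,\sin\varphi)}\,d\varphi .
\end{equation}
This density is positive if and only if $\gamma<\sigma_*$.

\begin{theorem}[Weyl law]\label{main}
Let $\psi$ be a smooth Morse function and $f\in\R$. For every bounded open interval
$I$ with $\overline I\subset(0,\infty)$,
\begin{equation}\label{weyl}
\lim_{y\downarrow0}\,\liminf_{\nu\downarrow0}\,\nu N_\nu(I_y)
=\lim_{y\downarrow0}\,\limsup_{\nu\downarrow0}\,\nu N_\nu(I_y)
=\int_I\mathfrak n(\gamma)\,d\gamma .
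\end{equation}
For every compact $K\subset\{\Re\lambda>0\}$ and $\nu\le1$ one has
$N_\nu(K)\le C_K\nu^{-1}$. If $|\tr M|\le2$ for all $(\Gamma,\rho,\kappa)$ with
$\kappa\neq0$, then $N_\nu(K)=o(\nu^{-1})$.
\end{theorem}

The law holds separately for each vertical wavenumber on the viscous scale.

\begin{theorem}\label{single}
Let $\psi,f,I$ be as above, and let $k=k(\nu)\in\Z$ satisfy
$\sqrt\nu\,k\to\kappa\ne0$. Then both
\[
\lim_{y\downarrow0}\liminf_{\nu\downarrow0}\sqrt\nu\,N_{\nu,k}(I_y)
\quad\text{and}\quad
\lim_{y\downarrow0}\limsup_{\nu\downarrow0}\sqrt\nu\,N_{\nu,k}(I_y)
\]
are equal to
\[
V_\kappa(I)=\frac1{2\pi}\int\bigl|\{\rho\in\R:(\sigma-D)(\Gamma,\rho,\kappa)\in I\}
\bigr|\,d\Gamma .
\]
\end{theorem}

The next result decides whether $\mathfrak n$ vanishes in the classical situations.
Let $\omega=\Delta\psi$, and let $\alpha$ be the angular velocity of the vector $U$
along a streamline.

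\begin{theorem}\label{criteria}
\begin{enumerate}
\item[\rm(i)] If
$\langle\omega+f\rangle_\Gamma\,\langle(2\alpha+f)|U|^{-2}\rangle_\Gamma<0$ for some
$\Gamma$, then $\sigma_*>0$.
\item[\rm(ii)] If $f=0$ and $\psi$ has a local extremum at which its Hessian is not
a multiple of the identity, then $\sigma_*>0$.
\item[\rm(iii)] If $f=0$ and $\psi=\sin x_1\sin x_2$, then $|\tr M|\le2$ for all
$(\Gamma,\rho,\kappa)$ with $\kappa\ne0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
If $\sigma_*>0$, every point of $[0,\sigma_*]$ is a limit of eigenvalues of $L_\nu$
as $\nu\to0$, and each bounded set $I_y$ with $\overline I\subset(0,\sigma_*)$
contains between $c\nu^{-1}$ and $C\nu^{-1}$ eigenvalues for small $\nu$. For $f=0$
this applies to an open dense set of $\psi\in C^\infty(\T^2)$.
\end{corollary}

For example, let $f=0$ and $\psi=\sin mx_1\sin nx_2$ with positive integers $m,n$.
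The count is of exact order $\nu^{-1}$ when $m\ne n$, and it is $o(\nu^{-1})$ when
$m=n$. In both cases $\ess>0$, because of the saddles. So the exponent $\ess$ does
not determine the viscous count.

Our starting point is the analysis of rotating Couette flow in $\R^3$ by Fan, Han
and Wang \cite{FHW}. They concentrate wave packets on the frequencies that the shear
leaves fixed, namely those with $U\cdot\xi=0$, and obtain pseudo-eigenfunctions.
They also solve the resolvent equation as an ordinary differential equation along
the Kelvin characteristics. We combine these two devices on closed streamlines. On
a packet with wave vector \eqref{xi} that is wrapped around $\Gamma$, the resolvent
acts as the resolvent of a periodic ordinary differential operator.

The main difficulty is that pseudo-eigenfunctions of a non-normal operator need not
signal any eigenvalue. The operator in \cite{FHW} has none at all. We therefore use
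all the packets at once, in three stages.
\begin{itemize}
\item The packets form a tight frame. This gives the asymptotic trace of every
product of two or more factors equal to the resolvent or its adjoint.
\item These traces give a one-sided bound for a regularized determinant. Hence the
logarithmic potential of the true eigenvalues lies below that of the Kelvin
exponents, and the two agree far to the right.
\item Non-real unstable Kelvin exponents approach the real axis, because the period
is unbounded near a separatrix. Their mass near the axis is exponentially small,
however. This suffices to carry the agreement of the potentials along the axis.
\end{itemize}

\begin{remark}
We do not identify the limiting distribution away from the real axis, where
Theorem~\ref{main} gives only upper bounds. We also do not claim that the
eigenvalues counted in \eqref{weyl} are exactly real.
\end{remark}

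\subsection{Literature review}

The elliptical instability is due to Pierrehumbert \cite{Pierre} and Bayly
\cite{Bayly86}; see \cite{Waleffe} for its analysis and \cite{LS} for the viscous
damping rate. The local theory for general flows was developed by Lifschitz and
Hameiri \cite{LH} and by Friedlander and Vishik \cite{FV}. Bayly \cite{Bayly88} built
formal normal modes near a centrifugally unstable closed streamline. Sipp and
Jacquin treated rotating flows \cite{SJ00} and compared local and global growth
rates numerically for Taylor--Green cells \cite{SJ98}. The criteria (i) and (ii) of
Theorem~\ref{criteria} are versions of the local criteria in these works, and we
prove them for completeness. The new point is that they yield eigenvalues of
$L_\nu$ with an exact asymptotic density.

The closest rigorous result is \cite{SF}, described above. Albritton and
O\.za\'nski \cite{AO} constructed short-wave Euler eigenvalues for vortex columns,
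where the variables separate. Unstable eigenvalues of Taylor--Green vortices under
two-dimensional perturbations were found numerically in \cite{ZPS} and rigorously
in \cite{CCDV}. Ruelle \cite{Ruelle} and Lieb \cite{Lieb} gave general upper bounds
for the number of unstable directions. Lower bounds are usually obtained from
Kolmogorov flows whose wavenumber grows with the parameters; see \cite{IKZ} and its
references. We know of no earlier asymptotic formula for the number of unstable
eigenvalues of a fixed flow with curved streamlines.

\begin{table}[htbp]
\centering\small
\caption{Rigorous results on short-wave spectrum}
\begin{tabular}{c|c|c|c}
\hline
Reference & base flow & viscosity & conclusion\\ \hline
\cite{Vishik} & general & $\nu=0$ & formula for $\ess$\\
\cite{AO} & vortex columns & $\nu=0$ & unstable eigenvalues\\
\cite{SF} & general & $\nu\to0$ & limit for $\Re\lambda>\ess$\\
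\cite{FHW} & rotating Couette & $\nu>0$ & continuous spectrum\\
This paper & planar, Morse & $\nu\to0$ & Weyl law on $(0,\infty)$\\ \hline
\end{tabular}
\end{table}

Weyl laws often fail for non-selfadjoint operators \cite{Davies}. Hager and
Sj\"ostrand \cite{HS} recover them after a small random perturbation, and the idea
of bounding a determinant from above by its symbol is taken from that theory. No
perturbation is needed for Toeplitz matrices whose symbol has a thin range, by a
theorem of Tilli \cite{Tilli}. Our set of Kelvin exponents is in general
two-dimensional and can touch the real axis. Lemma~\ref{potential} handles this
case. Its proof adapts Carleman's classical method for strips.

\subsection{Organization of the paper}

Section~\ref{s2} collects the tools. Section~\ref{s3} contains the resolvent
estimate and the trace formula. Theorems~\ref{main} and~\ref{single} are proved in
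Section~\ref{s4}, and Theorem~\ref{criteria} and Corollary~\ref{cor} in
Section~\ref{s5}. The appendix proves the lemma on potentials.

\section{Preliminary}\label{s2}

We write $\|\cdot\|$ for the $L^2$ norm and for the operator norm, and
$(\cdot,\cdot)$ for the $L^2$ inner product.

Let $X$ be a Hilbert--Schmidt operator with eigenvalues $x_j$. Then
$\sum|x_j|^2\le\|X\|_\HS^2$, and the regularized determinant is
$\det_2(I+X)=\prod(1+x_j)e^{-x_j}$; see \cite[Chapters 1 and 9]{Simon}. Put
$Y=X+X^*+X^*X\ge-I$. The product rule
$\det_2(I+X^*)\det_2(I+X)=e^{\tr X^*X}\det_2(I+Y)$ gives
\begin{equation}\label{det}
2\log|{\det}_2(I+X)|=\|X\|_\HS^2+\tr\bigl(\log(I+Y)-Y\bigr)\le\|X\|_\HS^2,
\end{equation}
where the value $-\infty$ is allowed.

\begin{theorem}[{\cite[Theorem 4.1.9]{Hor}}]\label{compact}
Let $G_j$ be subharmonic on $\C$ and uniformly bounded above on compact sets. Either
$G_j\to-\infty$ locally uniformly, or a subsequence converges in
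$L^1_{\rm loc}$ to a subharmonic function.
\end{theorem}

The critical level sets of $\psi$ have measure zero, and their complement in $\T^2$
is a finite union of annuli. On each annulus fix a gradient line of $\psi$. Let
$x(c,\vartheta)$, $\vartheta\in\R/\Z$, be the point of level $c$ reached from this line
after the time $\vartheta T(c)$. In these smooth coordinates,
\begin{equation}\label{coord}
dx=T(c)\,dc\,d\vartheta,\qquad U\cdot\nabla=T(c)^{-1}\partial_\vartheta .
\end{equation}
We write $T(x)$ for the period of the streamline through $x$.

\begin{lemma}\label{periods}
There is $c_0>0$ such that $\int_{\T^2}e^{c_0T(x)}|U(x)|^{-1}dx<\infty$.
\end{lemma}

\begin{proof}
Let $\tau(c)=\int_{\{\psi=c\}}|\nabla\psi|^{-1}ds$, so that $T(x)\le\tau(\psi(x))$. Let
$d(c)$ be the distance from $c$ to the set of critical values. In Morse coordinates,
a neighbourhood of an extremum contributes $O(1)$ to $\tau(c)$, and a neighbourhood
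of a saddle contributes $O(1+|\log d(c)|)$. The rest of $\T^2$ contributes $O(1)$.
By the coarea formula,
$\int e^{3c_0T}dx\le\int\tau e^{3c_0\tau}dc<\infty$ for small $c_0$. The zeros of $U$ are
nondegenerate, so $|U|^{-1}\in L^{3/2}(\T^2)$. Now apply H\"older's inequality.
\end{proof}

\section{The linear analysis}\label{s3}

Put
\[
h=\sqrt\nu\le1,\qquad a=\sup|A|+|f|,\qquad \Lambda=a+1,
\]
where $|A|$ is the operator norm. We assume that $|hk|$ stays below a fixed bound.
Constants $C$ may depend on this bound, on $\psi$ and on $f$, but not on $h$ or $k$.
The symbols $\nabla$ and $\Delta$ now act in $x\in\T^2$. A subscript $k$ denotes the
three-dimensional operator with $\partial_3$ replaced by $ik$.

\subsection{The operator and its resolvent}

As in \cite{FHW}, we extend the operator to fields that need not be divergence-free.
Let $\Pi=I-\mathbb P$ be the orthogonal projector onto gradients. On
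$L^2(\T^2;\C^3)$, with domain $H^2$, define
\begin{equation}\label{LL}
\LL=h^2\Delta_k-U\cdot\nabla-(A+fJ)+\Pi(2A+fJ).
\end{equation}
The part of order zero equals $(2\Pi-I)A-f\mathbb PJ$, so its norm is at most $a$.
Hence $\Re(\LL u,u)\le(a-h^2k^2)\|u\|^2$. The operator $\LL$ is elliptic, its spectrum
is discrete and lies in $\Re\lambda\le a-h^2k^2$, and
\[
R=(\Lambda-\LL)^{-1}\quad\text{satisfies}\quad\|R\|\le1 .
\]

\begin{lemma}\label{extension}
In $\Re\lambda>0$, the operators $\LL$ and $L_{\nu,k}$ have the same eigenvalues and
the same algebraic multiplicities.
\end{lemma}

\begin{proof}
We have $\dv_k(U\cdot\nabla u)=\dv_k(Au)+U\cdot\nabla\dv_ku$. It follows that
$\LL=L_{\nu,k}$ on divergence-free fields and that
\[
\dv_k\LL u=(h^2\Delta_k-U\cdot\nabla)\dv_ku .
\]
The scalar operator on the right is dissipative, so it has no eigenvalue with positive
real part. Generalized eigenfunctions of $\LL$ are smooth. Those with $\Re\lambda>0$
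are therefore divergence-free.
\end{proof}

Introduce the norm $\|u\|_*=\|u\|+\|U\cdot\nabla u\|+\|h^2\Delta u\|$. It also controls
$\|h\nabla u\|$ and $\|h^2\nabla^2u\|$. Step~1 below follows the computation of the
graph norm in \cite{FHW}.

\begin{lemma}[Resolvent estimate]\label{resolvent}
Let $R^\#$ be $R$ or $R^*$. For $F\in L^2$ and bounded scalar functions $\chi$,
\begin{equation}\label{HSbound}
\|R^\#F\|_*\le C\|F\|,\qquad
h\|\chi R^\#\|_\HS^2\le C\int_{\T^2}\frac{|\chi|^2}{|U|}\,dx .
\end{equation}
In particular, $h\|R\|_\HS^2\le C$.
\end{lemma}

\begin{proof}
\step{Step 1 (The graph norm).}
Let $u=R^\#F$. Then $\|u\|\le\|F\|$ and $\|h^2\Delta u\mp U\cdot\nabla u\|\le C\|F\|$.
Integration by parts gives $|\Re(\Delta u,U\cdot\nabla u)|\le C\|\nabla u\|^2$. Therefore
\[
\|h^2\Delta u\|^2+\|U\cdot\nabla u\|^2\le C\|F\|^2+Ch^2\|\nabla u\|^2
\le C\|F\|^2+C\|u\|\,\|h^2\Delta u\|,
\]
which proves the first inequality.

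\step{Step 2 (A pointwise bound).}
We claim that
\begin{equation}\label{pointwise}
|u(x)|^2\le\frac{C\|u\|_*^2}{h|U(x)|},\qquad u\in H^2 .
\end{equation}
Put $r=|U(x)|$. If $r\le h$, this follows from the Sobolev inequality
$\|u\|_\infty^2\le C(h^{-2}\|u\|^2+h^2\|\Delta u\|^2)$.

Suppose $r>h$, and put $\varepsilon=h/r$. The field $\tilde U(y)=r^{-1}U(x+ry)$ has
$|\tilde U(0)|=1$, and its derivatives of each positive order are bounded uniformly in
$x$. So it can be straightened to $\partial_1$ on a small neighbourhood of $0$ of fixed
size, by a diffeomorphism with uniform $C^2$ bounds in both directions. Write
$u(x+r\,\cdot)$ in these coordinates and multiply it by a fixed cutoff. The resulting
function $v$ on $\R^2$ satisfies $v(0)=u(x)$ and
\[
\|v\|+\|\partial_1v\|+\|\varepsilon^2\partial_2^2v\|\le Cr^{-1}\|u\|_* .
\]
By Fourier inversion and the Cauchy--Schwarz inequality,
\[
|v(0)|^2\le\frac{C\|u\|_*^2}{r^2}\int_{\R^2}
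\frac{d\eta}{1+\eta_1^2+\varepsilon^4\eta_2^4}
\le\frac{C\|u\|_*^2}{\varepsilon r^2}=\frac{C\|u\|_*^2}{hr}.
\]

\step{Step 3 (Conclusion).}
The map $F\mapsto(R^\#F)(x)\in\C^3$ has squared norm at most $C/(h|U(x)|)$. Hence
$\sum_j|(R^\#F_j)(x)|^2\le C/(h|U(x)|)$ for any orthonormal basis $(F_j)$. Multiply by
$|\chi|^2$ and integrate. The last assertion follows from Lemma~\ref{periods}.
\end{proof}

\subsection{The Kelvin operators}

Fix $\kappa\ne0$. For a streamline $\Gamma$ and $\rho\in\R$, evaluate the vector
\eqref{xi} along $\Gamma$. On $L^2(\R/\Z;\C^3)$, with domain $H^1$, define
\[
\KK_{\Gamma,\rho}=-T^{-1}\partial_\vartheta-|\xi|^2+B(x,\xi),\qquad
R_{\Gamma,\rho}=(\Lambda-\KK_{\Gamma,\rho})^{-1}.
\]
Since $|B|\le a$, the spectrum lies in $\Re\lambda\le a$ and $\|R_{\Gamma,\rho}\|\le1$.
The resolvent maps into $H^1(\R/\Z)$, so it is Hilbert--Schmidt.

\begin{lemma}\label{fibre}
One has $\det M=1$. The eigenvalues of $\KK_{\Gamma,\rho}$ with positive real part are
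simple. They exist only if $M$ has a real multiplier $\mu$ with $|\mu|>1$, and then they
are the solutions $\lambda$, $\Re\lambda>0$, of
\begin{equation}\label{floq}
e^{(\lambda+D)T}=\mu .
\end{equation}
\end{lemma}

\begin{proof}
Consider $b'=Bb$ on all of $\C^3$. Along \eqref{Kelvin} we have $(\xi\cdot b)'=0$ and
\[
\tr B=2\,\xi\cdot A\xi/|\xi|^2=-(\log|\xi|^2)' .
\]
So the full monodromy has determinant one. It preserves $\xi^\perp$ and acts trivially
on the quotient. Thus $\det M=1$, and the three multipliers are $1,\mu,\mu^{-1}$, with
$\mu$ real or $|\mu|=1$.

A function $v$ satisfies $\KK_{\Gamma,\rho}v=\lambda v$ exactly when
$b(t)=\exp(\lambda t+\int_0^t|\xi|^2)\,v(t/T)$ solves $b'=Bb$. Also
$\langle|\xi|^2\rangle_\Gamma=D>0$. By Floquet theory, the algebraic multiplicity of
$\lambda$ equals that of $e^{(\lambda+D)T}$ as a multiplier. The lemma follows.
\end{proof}

We use the measure $d\varpi=(2\pi)^{-1}d\Gamma\,d\rho$ on the parameters.

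\subsection{Pseudo-eigenfunctions and the trace formula}

In this subsection $h\to0$ and $hk\to\kappa\ne0$. Fix a real
$\theta\in C_c^\infty(-1,1)$ with $\int\theta^2=1$. Let $\Gamma$ be a streamline of level
$c$. For small $h$ define, on the annulus that contains $\Gamma$,
\begin{equation}\label{packet}
(\J_{\Gamma,\rho}v)(x)=\frac{h^{-1/4}}{T(x)^{1/2}}\,
\theta\Bigl(\frac{\psi(x)-c}{\sqrt h}\Bigr)e^{i\rho\psi(x)/h}\,v(\vartheta(x)),
\end{equation}
and extend it by zero. By \eqref{coord}, $\J_{\Gamma,\rho}$ is an isometry from
$L^2(\R/\Z)$ into $L^2(\T^2)$.

A \emph{word} $W$ is a finite product of factors $R$ and $R^*$. We write
$W_{\Gamma,\rho}$ for the same product of $R_{\Gamma,\rho}$ and $R_{\Gamma,\rho}^*$.

\begin{lemma}\label{intertwine}
Fix $(\Gamma,\rho)$ and a smooth $v$, and write $\J=\J_{\Gamma,\rho}$. Then, in $L^2$,
\begin{equation}\label{quasi}
\LL\J v=\J\KK_{\Gamma,\rho}v+o(1),\qquad
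\LL^*\J v=\J\KK_{\Gamma,\rho}^*v+o(1).
\end{equation}
Consequently $W\J v=\J W_{\Gamma,\rho}v+o(1)$ for every word $W$.
\end{lemma}

In particular, each eigenfunction of $\KK_{\Gamma,\rho}$ gives a pseudo-eigenfunction
of $\LL$.

\begin{proof}
The support of $\J v$ lies within distance $O(\sqrt h)$ of $\Gamma$. Hence a smooth
coefficient can be replaced by its restriction to $\Gamma$, with an error
$O(\sqrt h)$. When $h\partial_j$ falls on any factor of \eqref{packet} other than the
exponential, it gains a factor $\sqrt h$. Thus, for $j=1,2,3$,
\begin{equation}\label{deriv}
-ih\partial_j\J v=\J(\xi_jv)+o(1),\qquad
-h^2\partial_j^2\J v=\J(\xi_j^2v)+o(1).
\end{equation}
The transport term annihilates functions of $\psi$. Therefore
$U\cdot\nabla\J v=\J(T^{-1}\partial_\vartheta v)+o(1)$.

To treat $\Pi$, write $v=\xi v_0+\xi\times v_1$ with $v_0=\xi\cdot v/|\xi|^2$ and
$v_1=v\times\xi/|\xi|^2$. By \eqref{deriv},
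\[
\J v=-ih\nabla_k\J v_0-ih\operatorname{curl}_k\J v_1+o(1).
\]
The projector $\Pi$ fixes gradients and annihilates curls. Hence
$\Pi\J v=\J(|\xi|^{-2}\xi\xi^\intercal v)+o(1)$. These relations prove \eqref{quasi}.

The function $\tilde v=R_{\Gamma,\rho}v$ is smooth, and
\[
R\J v-\J\tilde v=R\bigl(\LL\J\tilde v-\J\KK_{\Gamma,\rho}\tilde v\bigr)=o(1).
\]
The same holds for $R^*$. Induction on the length of $W$ completes the proof.
\end{proof}

\begin{proposition}[Trace formula]\label{trace}
One has $\int\|R_{\Gamma,\rho}\|_\HS^2\,d\varpi<\infty$. For every word $W$ of length at
least two,
\begin{equation}\label{traceformula}
\lim_{h\to0}h\tr W=\int\tr W_{\Gamma,\rho}\,d\varpi .
\end{equation}
\end{proposition}

\begin{proof}
\step{Step 1 (The frame).}
Let $0\le\chi\le1$ be smooth, constant on streamlines, and compactly supported in the
union of the annuli. Let $e_{n,j}=e^{2\pi in\vartheta}e_j$, with $n\in\Z$ and $j=1,2,3$,
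be the standard basis of $L^2(\R/\Z;\C^3)$. Suppose that $u$ is supported in
$\operatorname{supp}\chi$ and that $h$ is small. Plancherel's theorem in $\rho$, followed
by integration in $c$, gives
\[
\|u\|^2=h^{-1}\sum_{n,j}\int|(u,\J_{\Gamma,\rho}e_{n,j})|^2\,d\varpi .
\]
Here $\Gamma$ ranges over a fixed compact set of regular streamlines. The operator
$\chi W\chi$ is of trace class by Lemma~\ref{resolvent}. Polarizing the last identity and
applying it to the singular value expansion of $\chi W\chi$, we find
\begin{equation}\label{frame}
h\tr(\chi W\chi)=\sum_{n,j}\int
\bigl(W\chi\J_{\Gamma,\rho}e_{n,j},\,\chi\J_{\Gamma,\rho}e_{n,j}\bigr)\,d\varpi .
\end{equation}
By Lemma~\ref{intertwine}, the integrand converges pointwise to
$\chi(\Gamma)^2(W_{\Gamma,\rho}e_{n,j},e_{n,j})$.

\step{Step 2 (A majorant).}
Write $E=\chi\J_{\Gamma,\rho}e_{n,j}$. For $u\in H^2$, express $(u,E)$ in the coordinates
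\eqref{coord}. One integration by parts in $\vartheta$ gives
$|n|\,|(u,E)|\le C_\chi\|U\cdot\nabla u\|$. Two integrations by parts in the level
variable, applied to the exponential $e^{i\rho\psi/h}$, give
\[
\rho^2|(u,E)|\le C_\chi\bigl(\|h^2\nabla^2u\|+\|h\nabla u\|+\|u\|\bigr).
\]
Thus $|(u,E)|\le C_\chi(1+|n|+\rho^2)^{-1}\|u\|_*$. By \eqref{HSbound} and duality,
\[
\|RE\|+\|R^*E\|\le C_\chi(1+|n|+\rho^2)^{-1}.
\]
We use this for the first and the last factor of $W$. The integrand in \eqref{frame} is
then at most $C_\chi(1+|n|+\rho^2)^{-2}$, which is summable in $n$ and integrable in
$\rho$. By dominated convergence,
\begin{equation}\label{localtrace}
h\tr(\chi W\chi)\longrightarrow\int\chi^2\tr W_{\Gamma,\rho}\,d\varpi .
\end{equation}

\step{Step 3 (Removal of the cutoff).}
Take $W=R^*R$ in \eqref{localtrace}. Since $h\|R\|_\HS^2\le C$, we get
$\int\chi^2\|R_{\Gamma,\rho}\|_\HS^2d\varpi\le C$ with $C$ independent of $\chi$. Letting
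$\chi$ increase to $1$ almost everywhere proves the first assertion. For a general word,
$|\tr W_{\Gamma,\rho}|\le\|R_{\Gamma,\rho}\|_\HS^2$, and \eqref{HSbound} gives
\[
h|\tr W-\tr(\chi W\chi)|\le h\|(1-\chi^2)R^\#\|_\HS\|R\|_\HS
\le C\Bigl(\int\frac{(1-\chi^2)^2}{|U|}\,dx\Bigr)^{1/2}.
\]
The right side is independent of $h$ and tends to zero as $\chi\uparrow1$. This proves
\eqref{traceformula}.
\end{proof}

\section{The Weyl law}\label{s4}

Fix $\kappa\ne0$ and a sequence along which $h\to0$ and $hk\to\kappa$. Let $\lambda_j$ be
the eigenvalues of $\LL$. Define the measures
\[
\m_h=h\sum_j\delta_{\lambda_j},\qquad
\m_0(K)=\int\#\{\text{eigenvalues of }\KK_{\Gamma,\rho}\text{ in }K\}\,d\varpi,
\]
with algebraic multiplicities. Both are carried by $\Re\lambda\le a$. Weyl's inequality,
Lemma~\ref{resolvent} and Proposition~\ref{trace} give
\begin{equation}\label{mass}
\int\frac{d\m_h}{|\Lambda-\lambda|^2}\le C,\qquad
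\int\frac{d\m_0}{|\Lambda-\lambda|^2}<\infty .
\end{equation}
The first bound holds for all $k$ with $|hk|$ bounded, including $k=0$.

\begin{lemma}\label{thin}
For each interval $I$ as in Theorem~\ref{main}, $\m_0(\overline I)=\m_0(I)=V_\kappa(I)$.
Moreover, with $c_0$ from Lemma~\ref{periods},
\begin{equation}\label{thinness}
\int_{\{\Re\lambda>0,\ 0<|\Im\lambda|<1\}}e^{c_0/|\Im\lambda|}\,d\m_0(\lambda)<\infty .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{fibre}, the only possible positive eigenvalue of $\KK_{\Gamma,\rho}$ is
$\sigma-D$. Hence $\m_0(I)=V_\kappa(I)$. If $\sigma-D=\gamma>0$, then
$\tr M=2\cosh(T(\gamma+D))$. For fixed $\Gamma$, both sides are real-analytic in
$\rho\in\R$. The left side is bounded and the right side is not. So the equality holds only
on a discrete set of $\rho$, and $\m_0(\{\gamma\})=0$.

The multiplier in \eqref{floq} is real. A non-real eigenvalue with $\Re\lambda>0$ therefore
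has $|\Im\lambda|\ge\pi/T$. There are at most $2T/\pi$ such eigenvalues with $|\Im\lambda|<1$.
Since $|\mu|\le e^{aT}$, they occur only when $D<a$. By Jensen's inequality,
\[
|\{\rho:D<a\}|\le2\sqrt a\,\langle|U|^2\rangle_\Gamma^{-1/2}
\le2\sqrt a\,\langle|U|^{-1}\rangle_\Gamma .
\]
By \eqref{coord}, the integral in \eqref{thinness} is thus at most
\[
C\int e^{c_0T/\pi}\,T\,\langle|U|^{-1}\rangle_\Gamma\,d\Gamma
=C\int_{\T^2}\frac{e^{c_0T(x)/\pi}}{|U(x)|}\,dx<\infty. \qedhere
\]
\end{proof}

\begin{proposition}\label{compare}
Along a subsequence, $\m_h$ converges vaguely to a measure $\m$, and there is
$w\in L^1_{\rm loc}(\C)$ such that
\begin{equation}\label{wprop}
w\ge0,\qquad \Delta w=2\pi(\m_0-\m),\qquad w=0\ \text{ for }\Re z>a .
\end{equation}
\end{proposition}

\begin{proof}
\step{Step 1 (The potentials).}
For $z\in\C$ put $X=(z-\Lambda)R$ and $X_{\Gamma,\rho}=(z-\Lambda)R_{\Gamma,\rho}$. Define
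\[
G_h(z)=h\log|{\det}_2(I+X)|,\qquad
G_0(z)=\int\log|{\det}_2(I+X_{\Gamma,\rho})|\,d\varpi .
\]
These are the integrals, against $\m_h$ and $\m_0$, of the function
\[
\lambda\longmapsto\log\Bigl|\frac{z-\lambda}{\Lambda-\lambda}\Bigr|
-\Re\frac{z-\Lambda}{\Lambda-\lambda}.
\]
This function is $O(|\lambda|^{-2})$ at infinity, locally uniformly in $z$. By \eqref{mass},
$G_h$ and $G_0$ are subharmonic, and
\[
\Delta G_h=2\pi\m_h,\qquad \Delta G_0=2\pi\m_0,\qquad G_h(\Lambda)=G_0(\Lambda)=0 .
\]
Also $G_h(z)\le C|z-\Lambda|^2$ by \eqref{det}. By Theorem~\ref{compact}, a subsequence of
$G_h$ converges in $L^1_{\rm loc}$ and almost everywhere to a subharmonic function $G$. Then
$\m_h\to\m:=\Delta G/2\pi$ vaguely. Put $w=G_0-G$.

\step{Step 2 (The one-sided bound).}
Fix $z$. Let $Y=X+X^*+X^*X$, and define $Y_{\Gamma,\rho}$ in the same way. The spectra of
these selfadjoint operators lie in a fixed interval $[-1,C_z]$. Moreover,
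\[
h\tr Y^2+\int\tr Y_{\Gamma,\rho}^2\,d\varpi\le C_z .
\]
For a polynomial $g$, the operator $Y^2g(Y)$ is a linear combination of words of length at
least two. Proposition~\ref{trace} gives
\begin{equation}\label{szego}
h\tr\bigl(Y^2g(Y)\bigr)\longrightarrow
\int\tr\bigl(Y_{\Gamma,\rho}^2\,g(Y_{\Gamma,\rho})\bigr)\,d\varpi .
\end{equation}
By uniform approximation, \eqref{szego} holds for every continuous $g$ on $[-1,C_z]$.

The function $\ell(s)=s^{-2}(\log(1+s)-s)$ is negative and continuous on $(-1,\infty)$, and it
tends to $-\infty$ at $-1$. Apply \eqref{szego} to $g_N=\max\{\ell,-N\}\ge\ell$. Together with
\eqref{det}, and with \eqref{traceformula} for $R^*R$, this gives
\[
\limsup_{h\to0}2G_h(z)\le\int\Bigl(\|X_{\Gamma,\rho}\|_\HS^2
+\tr\bigl(Y_{\Gamma,\rho}^2\,g_N(Y_{\Gamma,\rho})\bigr)\Bigr)d\varpi .
\]
As $N\to\infty$, the right side decreases to $2G_0(z)$, by monotone convergence and
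\eqref{det}. Hence $w\ge0$ almost everywhere.

\step{Step 3 (The right half-plane).}
In $\Re z>a$ the functions $G_h$ and $G_0$ are harmonic, so $G_h\to G$ locally uniformly there.
Thus $w$ is a nonnegative harmonic function in this half-plane, and $w(\Lambda)=0$. By the
minimum principle it vanishes there identically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{single}]
By \eqref{thinness}, \eqref{wprop} and Lemma~\ref{potential}, every limit measure $\m$ in
Proposition~\ref{compare} agrees with $\m_0$ on the half-line $(0,\infty)$. Hence
\begin{equation}\label{agree}
\m(I)=\m(\overline I)=V_\kappa(I).
\end{equation}
By Lemma~\ref{extension}, $hN_{\nu,k}(I_y)=\m_h(I_y)$. The set $I_y$ is open and contains $I$.
Every subsequence has a further subsequence to which \eqref{agree} applies. Therefore
\begin{equation}\label{lower}
\liminf_{h\to0}hN_{\nu,k}(I_y)\ge V_\kappa(I)\qquad\text{for every fixed }y>0 .
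\end{equation}
Now let $y_h\to0$. Along a subsequence with limit $\m$, we have
$\limsup\m_h(I_{y_h})\le\m(\overline{I_y})$ for every $y>0$. The right side decreases to
$\m(\overline I)$ as $y\downarrow0$. Thus
\begin{equation}\label{upper}
\limsup_{h\to0}hN_{\nu,k}(I_{y_h})\le V_\kappa(I)\qquad\text{whenever }y_h\to0 .
\end{equation}
Both bounds hold along every sequence with $h\to0$ and $hk\to\kappa$. If the second double limit
in the theorem exceeded $V_\kappa(I)$, a diagonal sequence would contradict \eqref{upper}.
Together with \eqref{lower}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For a bounded set $K\subset\{\Re\lambda>0\}$,
\begin{equation}\label{sum}
\nu N_\nu(K)=h^2\sum_{k\in\Z}N_{\nu,k}(K)
=\int_\R hN_{\nu,\lfloor\kappa/h\rfloor}(K)\,d\kappa .
\end{equation}
There are no unstable eigenvalues when $h^2k^2\ge a$, so the integrand vanishes for
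$|\kappa|>\sqrt a+1$. It is bounded by $C_K$, by \eqref{mass}. This proves
$N_\nu(K)\le C_K\nu^{-1}$.

For each $\kappa\ne0$, the bounds \eqref{lower} and \eqref{upper} apply to the integrand in
\eqref{sum}. By Fatou's lemma and its reverse form, they hold for $\nu N_\nu$ with
$\int V_\kappa(I)\,d\kappa$ on the right. As before, both double limits in \eqref{weyl} equal
this integral. To evaluate it, write $(\rho,\kappa)=r(\cos\varphi,\sin\varphi)$ and substitute
$\gamma=\sigma-r^2D(\Gamma,\cos\varphi,\sin\varphi)$. Then $r\,dr=|d\gamma|/(2D)$, and we obtain
$\int V_\kappa(I)\,d\kappa=\int_I\mathfrak n$.

Finally, suppose that $|\tr M|\le2$ for all parameters. By Lemma~\ref{fibre}, $\m_0$ vanishes in
$\Re z>0$. The function $w$ in \eqref{wprop} is then superharmonic and nonnegative in this
half-plane, and it vanishes on an open subset. So $w=0$ and $\m=0$ in $\Re z>0$. For compact $K$,
the integrand in \eqref{sum} tends to zero for each $\kappa\ne0$. Dominated convergence finishes
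the proof.
\end{proof}

\section{The instability criteria}\label{s5}

By homogeneity we take $\kappa=1$. Along $\Gamma$ put
\[
n=\nabla\psi,\qquad g=|n|^2=|U|^2,\qquad P=\rho^2+g^{-1}.
\]
A vector $b\perp\xi$ is determined by $r=n\cdot b$ and $q=Jn\cdot b$. Its horizontal part is
$(rn+qJn)/g$, and $b_3=-\rho r$. We now reduce \eqref{Kelvin} to a system for $(q,r)$; reductions
of this kind appear in \cite{BHL}.

We have $n'=-A^\intercal n$ and $n'\cdot Jn=\alpha g$. The horizontal block of $A$ is traceless, and
$A-A^\intercal=\omega J$. Since $Jn\cdot\xi=0$, these facts give $q'=-(\omega+f)r$. Also
\[
r'=-\frac{2n\cdot Ab+f\,n\cdot Jb}{1+\rho^2g},\qquad
n\cdot Ab=-\frac{g'}{2g}\,r-\alpha q,\qquad n\cdot Jb=-q .
\]
Hence $M$ is conjugate to the monodromy of
\begin{equation}\label{system}
q'=-(\omega+f)\,r,\qquad (Pr)'=\frac{2\alpha+f}{g}\,q .
\end{equation}
When $f=0$ and $\omega$ is a nonzero constant on $\Gamma$, this is the case $\Theta=1$ of Hill's
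equation
\begin{equation}\label{hill}
-(Pq')'=\Theta\,Qq,\qquad Q=2\omega\alpha/g .
\end{equation}

\begin{lemma}\label{gap}
Let $P,Q$ be smooth, positive, even and $2l$-periodic, with $PQ$ strictly decreasing on $[0,l]$. Let
$\Theta_-$ and $\Theta_+$ be the lowest eigenvalues of $-(Pq')'=\Theta Qq$ on $(0,l)$ with the
conditions $q'(0)=q(l)=0$ and $q(0)=q'(l)=0$, respectively. Then $\Theta_-<\Theta_+$. The trace of
the monodromy over $2l$ lies in $[-2,2]$ for $0\le\Theta\le\Theta_-$, and it is less than $-2$ for
$\Theta_-<\Theta<\Theta_+$.
\end{lemma}

\begin{proof}
In the variable $s=\int_0^tP^{-1}$ the equation is $-q_{ss}=\Theta PQq$. The positive eigenfunction
for $\Theta_+$ is strictly concave, hence strictly increasing. Its reflection about the midpoint of
the $s$-interval is admissible in the Rayleigh quotient for $\Theta_-$. It has the same Dirichlet
integral and a strictly larger norm in $L^2(PQ\,ds)$, because $PQ$ decreases. Thus
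$\Theta_-<\Theta_+$.

By evenness, the antiperiodic spectrum is the union of the spectra of the two mixed problems. The
lowest Dirichlet eigenvalue on $(0,l)$ separates the first eigenvalue of each mixed problem from the
second. So $\Theta_\pm$ are the two lowest antiperiodic eigenvalues. The lowest periodic eigenvalue is
$0$. The claims on the trace now follow from the oscillation theorem for Hill's equation
\cite[Chapter 2]{Eastham}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criteria}]
\step{Part (i).}
Write \eqref{system} in the variables $(q,Pr/\rho)$ and let $\rho\to\infty$. The monodromy is
\[
I+\frac T\rho\begin{pmatrix}0&-\langle\omega+f\rangle_\Gamma\\
\langle(2\alpha+f)/g\rangle_\Gamma&0\end{pmatrix}+O(\rho^{-2}).
\]
Under the hypothesis, the displayed matrix has real eigenvalues of opposite signs. So $M$ has a real
multiplier greater than one for large $\rho$.

\step{Part (ii).}
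First take the quadratic function $\psi=\frac12(x_1^2/m+mx_2^2)$ with $m>1$. On its streamline
$x=(m\cos t,\sin t)$ we have
\[
g=\cos^2t+m^2\sin^2t,\qquad \omega=m+m^{-1},\qquad \alpha=m/g,\qquad Q=2(1+m^2)g^{-2}.
\]
Lemma~\ref{gap} applies with $l=\pi/2$, for every $\rho$. When $\rho=0$, substitution shows that
$\sin2t$ solves \eqref{hill} with $\Theta=1$. This is the lowest Dirichlet eigenfunction on
$(0,\pi/2)$, so $\Theta_-<\Theta_+<1$ at $\rho=0$.

By the Rayleigh quotient, $\Theta_\pm$ are continuous and strictly increasing in $\rho\ge0$, and they
tend to infinity. Let $\rho_1$ be the value at which $\Theta_+=1$. For $\rho$ slightly larger than
$\rho_1$ we have $\Theta_-<1<\Theta_+$. The trace $\delta$ over the period $\pi$ is then less than
$-2$. Over the full period $2\pi$ we get $\tr M=\delta^2-2>2$.

Multiplying $\psi$ by a nonzero constant only rescales $\rho$ and rescales or reverses time. So the
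same conclusion holds for every definite quadratic form that is not a multiple of $|x|^2$. Now let $x_*$
be an extremum as in (ii). The functions
$\varepsilon^{-2}(\psi(x_*+\varepsilon x)-\psi(x_*))$ converge to such a form, smoothly on compact sets.
Their streamlines, periods and monodromies converge as well. The monodromy of the rescaled function at
$\rho$ is the monodromy of $\psi$, on a small streamline, at $\rho/\varepsilon$. Hence $\tr M>2$ for small
$\varepsilon$.

\step{Part (iii).}
On a streamline of level $c$, $0<|c|<1$, put $\beta=\cos x_1\cos x_2$. Direct calculation gives
\begin{gather*}
g=1-c^2-\beta^2,\qquad \beta'=\sin^2x_1-\sin^2x_2,\qquad \omega=-2c,\\
\alpha=-\frac{c\,(g+2\beta^2)}g,\qquad Q=\frac{4c^2(2-2c^2-g)}{g^2}>0 .
\end{gather*}
Start the time on a diagonal of the cell. By the symmetries of the square, $g$ is even and has period
$T/4$. It increases strictly on $[0,T/8]$, and at $t=T/8$ the particle crosses a midline, where
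$\beta=0$. Both $P$ and $Q$ decrease with $g$, so Lemma~\ref{gap} applies with $l=T/8$.

For $\rho=0$, the vector $b=(U_2,U_1,0)$ solves \eqref{Kelvin}, and it gives $q=-2c\beta$. Thus $\beta$
solves \eqref{hill} with $\Theta=1$. It satisfies $\beta'(0)=\beta(l)=0$ and has no zero in $[0,l)$.
Hence $\Theta_-=1$ at $\rho=0$, and $\Theta_-\ge1$ for all $\rho$. By Lemma~\ref{gap}, the multipliers
over $T/4$ have modulus one. So do those of $M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The density $\mathfrak n$ is positive on $(0,\sigma_*)$. Theorem~\ref{main}, applied to arbitrarily short
intervals, gives the first two assertions. Morse functions with a non-circular extremum form an open
dense subset of $C^\infty(\T^2)$, and Theorem~\ref{criteria}(ii) applies to them.
\end{proof}

\begin{remark}
For $f=0$, an eigenvalue of $L_\nu$ with positive real part makes $U$ a nonlinearly unstable solution of
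\eqref{NS} in $L^2$ \cite{FPS}. Hence $\sigma_*>0$ implies nonlinear instability for all small $\nu$.
\end{remark}

\appendix
\section{Appendix}

\subsection{A technical lemma}

\begin{lemma}\label{potential}
Let $\m_0,\m$ be locally finite positive measures on $\{\Re z>0\}$ that vanish on $\{\Re z>a\}$. Assume
that $\m_0$ satisfies \eqref{thinness} for some $c_0>0$, and that some $w\in L^1_{\rm loc}$ satisfies
\eqref{wprop} in $\{\Re z>0\}$. Then $\m$ and $\m_0$ have the same restriction to $(0,\infty)$.
\end{lemma}

\begin{proof}
\step{Step 1 (A conformal change of variable).}
Put $S=\pi/c_0$ and $Z=s+it=e^{Sz}$. This maps the half-strip $\Re z>0$, $|\Im z|<\pi/(2S)$ conformally
onto $\{|Z|>1,\ s>0\}$. We transport $w$, $\m$ and $\m_0$ to the $Z$-plane and keep their names. The
inequality $w\ge0$ and the equation $\Delta w=2\pi(\m_0-\m)$ are preserved. All three objects vanish for
$s>e^{Sa}$.

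Fix $s_0>1$ and $s_1>\max\{s_0,e^{Sa}\}$. For small $y>0$ let
\[
\mathcal R_y=(s_0,s_1)\times(0,y),\qquad
\Phi(s,t)=\frac{y^2}{\pi^2}\Bigl(\cosh\frac{\pi(s-s_0)}y-1\Bigr)\sin\frac{\pi t}y .
\]
In $\mathcal R_y$ we have $\Phi\ge0$ and $\Delta\Phi=\sin(\pi t/y)$. On the left side, $\Phi$ and its
gradient vanish. On the top and the bottom, $\Phi=0$ and its outward normal derivative is nonpositive.

\step{Step 2 (Smallness of $w$ near the axis).}
Let $w_\varepsilon=w*\phi_\varepsilon\ge0$, where $\phi_\varepsilon$ is a standard mollifier. For small
$\varepsilon$ it vanishes near the right side of $\mathcal R_y$. Green's formula gives
\[
\int_{\mathcal R_y}w_\varepsilon\sin\frac{\pi t}y\,ds\,dt
\le\int_{\mathcal R_y}\Phi\,\Delta w_\varepsilon\,ds\,dt
\le2\pi\int_{\mathcal R_y}\Phi\,(\m_0*\phi_\varepsilon)\,ds\,dt .
\]
The extension of $\Phi$ by zero is continuous except on the right side, near which $\m_0$ vanishes.
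Letting $\varepsilon\to0$, we obtain
\begin{equation}\label{carleman}
\int_{\mathcal R_y}w\sin\frac{\pi t}y\,ds\,dt\le2\pi\int_{\mathcal R_y}\Phi\,d\m_0 .
\end{equation}
The mass of $\m_0$ on the real axis does not enter, since $\Phi$ vanishes there.

At a point of $\mathcal R_y$ we have $0<S\Im z=\arctan(t/s)\le y/s$. Therefore
\[
0<\Im z\le y/S,\qquad \Phi\le y^2e^{\pi s/y}\le y^2e^{c_0/\Im z}.
\]
By \eqref{thinness} and dominated convergence, the right side of \eqref{carleman} is $o(y^2)$. The same
argument applies below the axis. Hence
\begin{equation}\label{flat}
\int_{\{s>s_0,\ y/4\le|t|\le3y/4\}}w\,ds\,dt=o(y^2)\qquad\text{as }y\to0 .
\end{equation}

\step{Step 3 (Conclusion).}
Let $\zeta\in C_c^\infty(s_0,\infty)$. Let $\chi\in C_c^\infty(-3/4,3/4)$ equal $1$ on $[-1/4,1/4]$. Then
\[
2\pi\int\zeta(s)\chi(t/y)\,d(\m_0-\m)
=\int w\,\bigl(\zeta''(s)\chi(t/y)+y^{-2}\zeta(s)\chi''(t/y)\bigr)\,ds\,dt .
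\]
As $y\to0$, the first term on the right tends to zero because $w$ is locally integrable. The second tends
to zero by \eqref{flat}. The left side tends to $2\pi\int_{\{t=0\}}\zeta\,d(\m_0-\m)$. Since $s_0>1$ and
$\zeta$ are arbitrary, the two measures agree on $\{t=0,\ s>1\}$, which is the image of $(0,\infty)$.
\end{proof}

\end{document}
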